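# Higher redshift for compact Lie groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rognes predicted that, for a compact Lie group $G$, the construction $R\mapsto (G\otimes R)^{hG}$ raises chromatic height by the rank of $G$. For tori and connective $R$ of positive height, this is a recent theorem of Zha. We show that the prediction fails for every nonabelian connected group, and we find the formula that replaces it. For connective Lubin–Tate theory of height $h$, at an odd prime not dividing the torsion of $\pi_1G$, the resulting height is $\max(h+\dim Z(G),\operatorname{rank}G)$. This is the minimum over all connective rings of height $h$. We also prove the prediction, for all compact Lie groups, for $\mathbb Z$ at odd primes and for one explicit ring of each positive height.

## 1. Introduction

Fix a prime $p$. Spectra are $p$-local, and "ring" means $\mathbb E_\infty$-ring unless stated otherwise. Put
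$$\operatorname{ht}(A)=\sup\big(\{0\}\cup\{k\ge1: K(k)\otimes A\neq0\}\big).$$
A compact Lie group $G$ acts by translation on the tensor $G\otimes R$, formed in rings. Define
$$\operatorname{ht}_G(R)=\operatorname{ht}\big((G\otimes R)^{hG}\big).$$

### Previous results

Rognes [R, §10] predicted that $(G\otimes R)^{hG}$, or the Tate construction $(G\otimes R)^{tG}$, raises height by the rank of $G$. He reported tests for $R=\mathbb F_p$ with $G$ a small torus, $SO(3)$ or $S^3$.

For tori, the prediction belongs to the program of Carlsson–Douglas–Dundas [CDD] on iterated K-theory. Veen [V] and Fang [F] detected periodic classes in a range. Zha [Z1] computed the heights for $\mathbb F_p$, $\mathbb Z$ and $j_p$, and then proved the strongest previous result:

> **Theorem** [Z2, Theorem 1.1]. If $R$ is connective of height $h\geq1$, then $\operatorname{ht}_{T^n}(R)=h+n$.

Connectivity is necessary, as periodic Lubin–Tate theory shows [Z1]. These theorems concern only tori. We treat nonabelian groups.

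### New results

Write $I_k=(p,v_1,\dots,v_{k-1})$. Call a connective even ring $R$ of height $h\ge 1$ **of Lubin–Tate type** if, for $1\le k\le h$,

* $R[v_k^{-1}]$ is Landweber exact, and
* the module of Kähler differentials of $R_*[v_k^{-1}]/I_k$ over $\mathbb F_p[v_k]$ is generated by $h-k$ elements.

Examples are $ku$, the Adams summand, and every $\mathbb E_\infty$-form of $BP\langle h\rangle$. The connective cover $e_h$ of a Lubin–Tate theory is another example. There the differentials over $\mathbb F_p$ are generated by $du_k,\dots,du_{h-1},du$, and the relation $dv_k=0$ eliminates $du$.

**Theorem A.** *Let $G$ be a compact connected Lie group of rank $r\ge1$. Put $d=\dim Z(G)=\operatorname{rank}\pi_1G$ and $d_p=\dim_{\mathbb F_p}\pi_1G/p$. Let $R$ be a connective ring of finite height $h\geq1$.*

1. *We have $h+d\le\operatorname{ht}_G(R)\le h+r$. If $p$ is odd, then also $\operatorname{ht}_G(R)\ge r$.*
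2. *If $R$ is of Lubin–Tate type, then $\operatorname{ht}_G(R)\le\max(h+d_p,r)$.*

*In particular, if $p$ is odd, $\pi_1G$ has no $p$-torsion and $R$ is of Lubin–Tate type, then*
$$\operatorname{ht}_G(R)=\max(h+d,\;r).$$

This value is less than the predicted $h+r$ unless $G$ is a torus. For example, $(S^3\otimes ku)^{hS^3}$ has height $1$ at every prime, whereas the prediction is $2$. A simply connected group of rank at most $h$ does not raise the height of $e_h$ at all.

The upper bound $h+r$ is also attained.

**Theorem B.**

1. *If $p$ is odd, then $\operatorname{ht}_G(\mathbb Z)=\operatorname{rank}G$ for every compact Lie group $G$.*
2. *For every $p$ and $h\ge1$ there is a connective ring $R_h$ of height $h$ such that $\operatorname{ht}_G(R_h)=h+\operatorname{rank}G$ for every compact Lie group $G$.*

So for nonabelian groups, unlike tori, $\operatorname{ht}_G(R)$ is not determined by the positive height of a connective ring $R$. For groups of positive rank, both theorems also hold for $(G\otimes R)^{tG}$; see §6.

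The upper bounds rest on a chromatic analogue of Quillen's dimension bound in equivariant cohomology. For a finite group $W$ acting on $A$, let $A^{\tau W}$ denote the geometric fixed points of the associated Borel-complete genuine spectrum. Thus $A^{\tau 1}=A$ and $A^{\tau C_p}=A^{tC_p}$.

**Theorem C.** *Let a compact Lie group $G$ with maximal torus $T$ act on a ring $A$. Then*
$$\operatorname{ht}(A^{hG})\le\max_{W\subseteq T[p]}\big(\operatorname{rank}W+\operatorname{ht}A^{\tau W}\big).$$

We do not treat $R=\mathbb F_p$. The two bounds for rings of Lubin–Tate type may differ when $p=2$ or when $\pi_1G$ has $p$-torsion.

## 2. Quoted results

A ring map $A\to B$ gives $\operatorname{ht}B\le\operatorname{ht}A$. For $k\ge1$, both $K(k)$ and the telescope $T(k)$ annihilate bounded above spectra and invert $p$-adic equivalences. We write $\mathrm K$ for nonconnective algebraic K-theory.

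**(F1)** A $K(k)$-acyclic ring is $K(k+1)$-acyclic [H]. A ring is $K(k)$-acyclic if and only if it is $T(k)$-acyclic [LMMT, Lemma 2.3].

**(F2)** If $k\geq 1$ and $K(k)\otimes A\ne0$, there is a ring map $A\to E_k(L)$ to the Lubin–Tate theory of an algebraically closed field $L$ [BSY, Theorem D].

**(F3)** For $k\geq 2$, the functor $L_{T(k)}\mathrm K$ inverts $T(k-1)\oplus T(k)$-equivalences of $\mathbb E_1$-rings. Moreover, $L_{T(k)}\mathrm K(B)\simeq L_{T(k)}\mathrm{TC}(\tau_{\ge0}B)$ naturally [LMMT].

**(F4)** On $L^f_{k-1}$-local stable categories, $L_{T(k)}\mathrm K$ commutes with homotopy orbits by finite $p$-groups, as a functor to $T(k)$-local spectra [CMNN; BCSY].

**(F5)** $\mathrm{TC}/p$ preserves colimits of connective cyclotomic spectra [CMM, Theorem 2.7].

**(F6)** For a bounded below spectrum $N$ with circle action, there is a natural $p$-adic equivalence $\Sigma N_{hS^1}\to(N_{hC_p})^{hS^1/C_p}$. Also $N^{tC_p}\simeq\lim_j(\tau_{\le j}N)^{tC_p}$ [NS, Lemmas I.2.1, II.4.2, I.2.6].

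**(F7)** Let $W\subseteq V$ be finite abelian groups. For a ring $A$ with $V$-action, the multiplicative norm gives a natural ring map $A^{\tau W}\to A^{\tau V}$ [HHR]. For a free $V$-complex $X$, the geometric diagonal [BDS, §4.4] followed by Borel completion gives a natural ring map $(X/V)\otimes R\to(X\otimes R)^{\tau V}$. By transitivity of the diagonal, the following square commutes:
$$\begin{array}{ccc}(X/W)\otimes R&\to&(X\otimes R)^{\tau W}\\ \downarrow&&\downarrow\\ (X/V)\otimes R&\to&(X\otimes R)^{\tau V}.\end{array}$$

## 3. The height of homotopy fixed points

For an elementary abelian $p$-group $V$ acting on a ring $A$, put
$$\ell_V(A)=\max_{W\subseteq V}\big(\operatorname{rank}W+\operatorname{ht}A^{\tau W}\big).$$
We first show that K-theory raises $\ell_V$ by at most one.

**Lemma 3.1.** *Let an elementary abelian $p$-group $Q$ act on an $\mathbb E_1$-ring $B$, and let $k\ge2$. Consider the assembly map for twisted group rings*
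$$\operatorname*{colim}_{Q/Q',\ Q'\ne Q}\mathrm K(B\rtimes Q')\longrightarrow \mathrm K(B\rtimes Q),$$
*where the colimit is over the orbit category of proper subgroups. It is a $T(k)$-equivalence in each of these cases:*

* *$Q=1$ and $B$ is $T(k-1)\oplus T(k)$-acyclic;*
* *$Q=C_p$ and $B$ is $T(k)$-acyclic;*
* *$Q$ has rank at least two.*

*Proof.* The first case is (F3). In the second, (F3) lets us replace $B$ by $L^f_{k-1}B$, and (F4) applies.

The third case is the cyclic induction argument of [LRRV]. By (F3) and (F5), it suffices to show that the assembly map for THH is an equivalence when $B$ is connective. Decompose the cyclic bar construction according to the product of the group elements. Naturally in the orbit $S=Q/Q'$, this gives
$$\mathrm{THH}(B\rtimes Q')\simeq\Big(\bigoplus_{g\in Q}S^g_+\otimes\mathrm{THH}(B;B_g)\Big)_{hQ},$$
where $B_g$ is the bimodule twisted by $g$. The colimit of the sets $S^g$ is the $g$-fixed space of the universal space for proper subgroups. It is contractible because $\langle g\rangle\ne Q$. ∎

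**Proposition 3.2.** $\ell_V(\mathrm K(A))\le\ell_V(A)+1$.

*Proof.* Assume that $c=\ell_V(A)$ is finite. Fix $H\subseteq V$ and put $k=c+2-\operatorname{rank}H\ge2$. We must show that $\mathrm K(A)^{\tau H}$ is $T(k)$-acyclic.

For $H'\subseteq H$, let $\mathcal C(H')\subseteq\operatorname{Perf}(A)^{hH'}$ be the thick subcategory generated by the permutation modules $A\otimes(H'/W)_+$. Equivalently, it is the category of compact modules over the Borel completion of $A$ in genuine $H'$-spectra. These categories are closed under restriction and induction. They therefore form a sub-Mackey functor of the Borel Mackey functor of [CMNN, §2].

Applying K-theory gives a genuine $H$-spectrum $\mathcal K$ with underlying spectrum $\mathrm K(A)$. The map $\Phi^H\mathcal K\to \mathrm K(A)^{\tau H}$ sends the class of the unit object to $1$. Since its target is a ring, it suffices to show that $\Phi^H\mathcal K$ is $T(k)$-acyclic.

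List the subgroups $W_0,W_1,\dots$ of $H$ in order of nondecreasing size. Let $\mathcal C_i(H')$ be generated by the $A\otimes(H'/W_j)_+$ with $j\le i$ and $W_j\subseteq H'$. This is a finite filtration by Mackey functors. Let $\mathcal D=\mathcal C_i/\mathcal C_{i-1}$ be an idempotent-completed layer, and put $W=W_i$. Then:

* $\mathcal D(H')=0$ unless $W\subseteq H'$.
* $\mathcal D(W)$ is generated by the unit, whose endomorphism ring is $B=A^{\tau W}$.
* For $W\subseteq H'$, induction gives a natural equivalence $\mathcal D(W)_{hH'/W}\simeq\mathcal D(H')$. Indeed, the induced unit generates both sides, and the double coset formula identifies its endomorphisms on both sides with $\bigoplus_{H'/W}B$.

Geometric fixed points are the cofiber of assembly from proper subgroups. Thus $\Phi^H\mathrm K(\mathcal D)$ is the cofiber of the map in Lemma 3.1 for $Q=H/W$. Since
$$\operatorname{ht}B\le c-\operatorname{rank}W=k-2+\operatorname{rank}Q,$$
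that lemma applies to every layer. ∎

**Proof of Theorem C.** First let $G=T$ be a torus of rank $n$. We induct on $n$, the case $n=0$ being trivial. Put $V=T[p]$ and assume that $c=\ell_V(A)$ is finite.

We may replace $A$ by $\tau_{\ge0}A$. Indeed, $(\tau_{<0}A)^{hT}$ is bounded above, and $(\tau_{<0}A)^{\tau W}$ is a filtered colimit of bounded above spectra.

Consider the cofiber sequence
$$(A_{hV})^{hT/V}\to A^{hT}\to(A^{tV})^{hT/V}.$$
Apply (F6) one circle at a time. It identifies the first term $p$-adically with $\Sigma^nA_{hT}$, which is $K(c+1)$-acyclic.

The third term has a finite filtration whose layers are modules over the rings
$$(A^{\tau W})^{hT/W},\qquad 1\ne W\subseteq V.\tag{3.1}$$
To see this, list the subgroups $1=W_0,\dots,W_s=V$ in order of nondecreasing size. Regard $\mathcal F_i=\{W_0,\dots,W_i\}$ as a family of subgroups of $T$. Put $N=\widetilde ET\otimes F(ET_+,A)$. The tower $F(E\mathcal F_{i+},N)^T$ runs from $0$ at $i=0$ to $(A^{tV})^{hT/V}$ at $i=s$. Comparing fixed spaces gives
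$$E\mathcal F_{i+}\wedge\widetilde E\mathcal F_{i-1}\simeq E(T/W_i)_+\wedge\widetilde E\mathcal F_{i-1}.$$
So the $i$th layer is $(N_i^{W_i})^{hT/W_i}$, where $N_i=F(\widetilde E\mathcal F_{i-1},N)$. The spectrum $N_i$ is a module over $\widetilde E\mathcal F_{i-1}\otimes F(ET_+,A)$, whose $W_i$-fixed points are $A^{\tau W_i}$. This proves the claim.

It remains to show that each ring (3.1) has height at most $c$. Choose a splitting $T=T'\times T''$ with $T'[p]=W$. Put $w=\operatorname{rank}W$ and $B=A^{\tau W}$. For $U\subseteq T''[p]$, Borel completion gives a ring map $A^{\tau(W\times U)}\to B^{\tau U}$. Hence $\ell_{T''[p]}(B)\le c-w$. By Proposition 3.2, the $w$-fold iterated K-theory satisfies $\ell_{T''[p]}(\mathrm K^{(w)}B)\le c$.

For any ring $D$ with circle action, the trace and the action give a natural ring map
$$\mathrm K(D)\to(S^1\otimes D)^{hS^1}\to D^{hS^1}.$$
Iterating gives a $T''$-equivariant ring map $\mathrm K^{(w)}B\to B^{hT'/W}$. Thus (3.1) is an algebra over $(\mathrm K^{(w)}B)^{hT''}$, which has height at most $c$ by induction.

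Now let $G$ be arbitrary. Let $P\subseteq N_G(T)$ be the preimage of a Sylow $p$-subgroup of $N_G(T)/T$. The Euler characteristic of $G/P$ is prime to $p$, so the Becker–Gottlieb transfer makes $A^{hG}$ a retract of $A^{hP}=(A^{hT})^{hP/T}$.

Finally, fixed points by a finite $p$-group do not raise height. It suffices to check this for $C_p$. If a ring $D$ is $K(k)$-acyclic, then so are $D_{hC_p}$ and the $D$-algebra $D^{tC_p}$ of (F7), and hence so is $D^{hC_p}$. ∎

## 4. The obstruction to redshift

In this section $G$ is connected, with maximal torus $T$. By (F7), a ring map $(G\otimes R)^{\tau V}\to E$ gives a family of ring maps $R\to E$ parametrized by $G/V$. We show that $p$-torsion loops in $G/V$ force this family to move the complex orientation in independent directions. The Lubin–Tate condition limits the number of available directions.

Let $R$ be connective, with a complex orientation $\omega$. A family $Y\to\operatorname{Map}(R,C)$ over a pointed space $Y$ gives an orientation $\omega_Y$ of $C^Y$. The base point gives an orientation $\omega_0$ of $C$. Write
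$$\omega_Y=\omega_0+\sum_{i\ge2}\theta_i\omega_0^i,\qquad \theta:=\theta_p\in\widetilde C^{\,2-2p}(Y).$$
The class $\theta$ is natural in $Y$ and $C$. For the Moore space $M=S^1\cup_pe^2$, it lies in $\pi_{2p}(C/p)$.

Throughout, $E=E_k(L)$ with $k\ge1$, and $\mathfrak m\subset E_0$ is the maximal ideal.

**Lemma 4.1.** *Let $W\subset G$ have order $p$, and put $C=(G\otimes R)^{tW}$. Let $M\to G/W$ be a map for which $\pi_1M\to W$ is an isomorphism. For every ring map $C\to E$, the class $\theta\in E_{2p}/p$ of the resulting family is nonzero modulo $\mathfrak m$.*

*Proof.* Put $A=G\otimes R$ and $C_0=(\pi_0R)^{tW}$. As $G$ is connected, $\pi_0A=\pi_0R$ with trivial action.

We first compute $\theta$ in $C_0$. By naturality for $G\to EW$, it suffices to compute it for the family $BW\to\operatorname{Map}(\mathbb Z,\mathbb Z^{tW})$.

At a $W$-torsor $O$, the $O$-indexed power of $\omega$ is the Euler class of the tautological line bundle tensored with $\mathbb C[O]$. Passing to geometric fixed points divides it by the Euler class of the reduced representation. Let $t$ and $y$ be the first Chern classes of a faithful character, for the acting copy of $W$ and the parameter space $BW$ respectively. Over $BW\times BW$, the bundle $\mathbb C[O]$ has Chern roots $i(t+y)$ for $i\in\mathbb F_p$. Hence
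$$\omega_{BW}=\frac{\prod_{i\in\mathbb F_p}(\omega+i(t+y))}{\prod_{i\neq0}i(t+y)}=\omega-(t+y)^{1-p}\omega^p.$$
On $M$, the class $y$ generates $H^2(M;\mathbb Z)$ and $y^2=0$. Thus $\theta=-t^{-p}y$. So in $\pi_*(C_0/p)$, the class $\theta$ is a unit of $\pi_*C_0$ times the bottom cell $1$.

Next we lift this invertibility to $C$. Multiplication by $p$ is null on the $C$-module $C/p$; for $p=2$ this uses that $C$ is complex orientable, so that $\eta=0$. Choose a $C$-linear map $\mu\colon C/p\otimes_CC/p\to C/p$ with $\mu(-,1)=\mathrm{id}$, and put
$$\bar\theta=\mu(-,\theta)\colon\Sigma^{2p}C/p\to C/p.$$
Under any base change in which $\theta$ becomes $a\cdot1$, the map $\bar\theta$ becomes multiplication by $a$. Its cofiber $N$ is therefore a perfect $C$-module with $N\otimes_CC_0=0$.

By (F6), $C=\lim_j(\tau_{\le j}A)^{tW}$. The layers of this tower are $C_0$-modules. Tensoring with the perfect module $N$ preserves limits, so $N=0$.

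Over $E$, write $\theta=a\cdot1$ with $a\in E_{2p}$. We have shown that $a$ acts invertibly on $E/p$. Hence $a$ is nonzero modulo $\mathfrak m$. ∎

**Lemma 4.2.** *Let $R$ be of Lubin–Tate type of height $h\ge k$. Put $\Lambda=\pi_0L_{K(k)}(E\otimes R)$, and let $\mathfrak n$ be the kernel of an $E_0$-algebra map $\Lambda\to E_0$. Then*
$$\dim_L\mathfrak n/(\mathfrak n^2+\mathfrak m\mathfrak n)\le h-k.$$

*Proof.* The map $R\to R[v_k^{-1}]$ is a $K(k)$-equivalence. By Landweber exactness,
$$(\Lambda/\mathfrak m)[u^{\pm1}]=L[u^{\pm1}]\otimes_{MU_*}MU_*MU\otimes_{MU_*}R_*[v_k^{-1}].$$
In this ring $I_k$ vanishes and $v_k$ lies in $L[u^{\pm1}]$. The ring classifies strict isomorphisms of two formal group laws of height exactly $k$.

By Lazard's theorem, the scheme of all isomorphisms between two such laws is pro-étale. Its closed subscheme of strict isomorphisms is therefore formally unramified. So the differentials of the displayed ring over $L[u^{\pm1}]$ are generated by those of $R_*[v_k^{-1}]/I_k$ over $\mathbb F_p[v_k]$. Take the fiber at the given point. ∎

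**Proposition 4.3.** *Let $R$ be of Lubin–Tate type of height $h$, and let $V\subseteq T[p]$. If $k\ge1$ and $K(k)\otimes(G\otimes R)^{\tau V}\neq0$, then*
$$k+\operatorname{rank}V\le h+d_p.$$

*Proof.* The ring $(G\otimes R)^{\tau V}$ is an $R$-algebra, so $k\le h$. By (F2) it maps to some $E=E_k(L)$.

*Step 1: the parameter space.* The group $\pi=\pi_1(G/V)$ is abelian, being a quotient of $\pi_1(T/V)$. The extension $0\to\pi_1G\to\pi\to V\to0$ gives an exact sequence $\pi[p]\to V\to\pi_1G/p$. So we can choose $U\subseteq\pi[p]$ mapping injectively to $V$, with
$$\operatorname{rank}U\ge\operatorname{rank}V-d_p.$$
Let $Y\to G/V$ be the pointed cover with fundamental group $U$. Since $\pi_2Y=\pi_2G=0$, the group $H_2(Y;\mathbb Z)=H_2(U;\mathbb Z)$ is finite.

The family over $Y$ gives a map of $E$-algebras $L_{K(k)}(E\otimes R)\to E^Y$. Let $\mathfrak n\subset\Lambda$ be the kernel of evaluation at the base point. It maps to $\widetilde E^0(Y)$.

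*Step 2: derivatives.* The base component $Z$ of $\Omega^\infty E$ is simply connected. Choose a generator $\iota$ of $\pi_2Z=E_2$. This gives a map
$$H_2(Z;\mathbb F_p)=E_2/p\to L.$$
A class $f\in\widetilde E^0(Y)$ is a pointed map $Y\to Z$, so it gives a homomorphism $H_2(Y;\mathbb F_p)\to L$. This homomorphism kills integral classes, since $H_2(Y;\mathbb Z)$ is finite and $E_2$ is torsion-free. It therefore factors through the Bockstein onto $H_1(Y;\mathbb Z)=U$. We obtain
$$\partial\colon\widetilde E^0(Y)\to\operatorname{Hom}(U,L).$$
This map is $E_0$-linear. It kills products because $Z\wedge Z$ is $3$-connected. By Lemma 4.2, the subspace $S=\partial(\mathfrak n)$ has dimension at most $h-k$.

*Step 3: $S$ is stable under Frobenius.* The $E_0$-module $E^0(BC_p)$ is free on $1,x,\dots,x^{p^k-1}$, and its reduction modulo $\mathfrak m$ is $L[x]/x^{p^k}$. Let $P$ be the total power operation on $\pi_0$ of $K(k)$-local $E$-algebras. Let $Q$ be its coefficient of $x^{p-1}$. By naturality, $Q$ preserves $\mathfrak n$ and is represented on reduced cohomology by a pointed self-map of $Z$.

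On $S^2$, the class $P(\iota)$ is $\iota$ times an Euler class of the reduced complex regular representation. Modulo $\mathfrak m$, this Euler class is $x^{p-1}$ times a unit. Also $P$ is multiplicative, and $P(a)\equiv a^p \pmod x$ for $a\in E_0$. Hence
$$Q(a\iota)\equiv\varepsilon a^p\iota\pmod{\mathfrak m}$$
for a constant $\varepsilon\in L^\times$. This computes the effect of $Q$ on $\pi_2Z=H_2(Z;\mathbb Z)$ modulo $\mathfrak m$, so $\partial(Qf)=\varepsilon(\partial f)^p$.

Thus $S$ is stable under Frobenius. By uniqueness of reduced row echelon form, it is spanned by $\mathbb F_p$-valued homomorphisms.

*Step 4: $S$ is everything.* Otherwise, by Step 3, all members of $S$ vanish on some nonzero $\gamma\in U$. Let $W\subseteq V$ be generated by the image of $\gamma$, and represent $\gamma$ by a pointed map $M\to Y$. The composite $M\to G/V$ lifts to $G/W$. By (F7), the family over $M$ is of the kind considered in Lemma 4.1.

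Up to a power of the periodicity class, $\theta\in\widetilde E^{2-2p}(Y)$ comes from $\mathfrak n$. Indeed, it comes from the coefficient of $\omega_0^p$ in the expansion of $\omega$ over $L_{K(k)}(E\otimes R)$. Lemma 4.1 says that $(\partial\theta)(\gamma)\ne0$, a contradiction.

Therefore $\operatorname{rank}V-d_p\le\operatorname{rank}U=\dim_LS\le h-k$. ∎

## 5. Constructing redshift

For a ring $A$ with $T$-action, a $T$-equivariant ring map $X\otimes R\to A$ is the same as a ring map $R\to(A^X)^{hT}$. We build $A$ from Lubin–Tate theory of the desired height, in the spirit of [Y]. We then find the map from $R$ by successive approximation.

### 5.1. A lifting lemma

The following is an $\mathbb E_\infty$ form of the Newton–Tougeron lemma. Let $\mathbb S[z]=\Sigma^\infty_+\mathbb N$, graded with $z$ in weight one. Let $S_j=\mathbb S[z]/z^j$ be its truncation to weights less than $j$. For an $\mathbb S[z]$-algebra $B$, put $B/z^j=B\otimes_{\mathbb S[z]}S_j$. Write $\mathbb L_R$ for the cotangent complex of $R$ over the sphere.

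**Lemma 5.1.** *Let $B$ be a $z$-complete $\mathbb S[z]$-algebra, let $R$ be a ring, and let $a\ge0$. Suppose that $z^a$ annihilates $\pi_*\operatorname{map}_R(\mathbb L_R,N)$ for every $j$, every ring map $R\to B/z^j$ and every $B/z^j$-module $N$. If there is a ring map $R\to B/z^j$ for some $j>2a$, then there is a ring map $R\to B$.*

*Proof.* For $j\le j'\le2j$, the map $S_{j'}\to S_j$ is a square-zero extension, naturally in the pair $(j,j')$. To see this, note that $S_j$ is built from $\mathbb S[z]$ by attaching free algebra cells of weight at least $j$. Their nonlinear terms have weight at least $2j$. Hence the canonical map $\Sigma(z^j)\to\mathbb L_{S_j/\mathbb S[z]}$ is an equivalence in weights less than $2j$. Truncating to weights less than $j'$ gives a natural derivation with values in $\Sigma(z^j)/(z^{j'})$. The associated extension agrees with $\mathbb S[z]$ in weights less than $j'$ and vanishes in the others, so it is $S_{j'}$.

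For $j>2a$, we thus have a map of square-zero extensions
$$\begin{array}{ccc}B/z^{j+a+1}&\to&B/z^j\\ \downarrow&&\downarrow\\ B/z^{j+1}&\to&B/z^{j-a}.\end{array}$$
Both horizontal fibers are $B/z^{a+1}$, and the map between them is multiplication by $z^a$. This identification is $B/z^j$-linear. Indeed, before base change, both fibers lie in a range of $2a+1\le j$ consecutive weights, where graded $S_j$-modules and graded $\mathbb S[z]$-modules agree.

Given $f_j\colon R\to B/z^j$, the obstruction to lifting along the bottom row is $z^a$ times the obstruction for the top row. So it vanishes. We obtain $f_{j+1}\colon R\to B/z^{j+1}$, agreeing with $f_j$ modulo $z^{j-a}$. Iterate. The reductions of the $f_j$ modulo $z^{j-a}$ are compatible, and give a map to $\lim_jB/z^{j-a}=B$. ∎

### 5.2. The test rings

**Proposition 5.2.** *Let $T$ be a torus of rank $n\ge1$, let $X$ be a finite free $T$-complex, and let $h\ge0$. Put $q=h+n$, $E=E_q(L)$ and $e=\tau_{\ge0}E$, with $L$ algebraically closed.*

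*There exist an $e\otimes\mathbb S[z]$-algebra $A$ with $T$-action and an integer $b\ge1$ such that $B=(A^X)^{hT}$ is $z$-complete and:*

1. *$K(q)\otimes A^{hT}\neq0$;*
2. *$z^{bp^h-1}\in I_{h+1}\pi_*B$;*
3. *for every $j\ge1$ there is a ring map $\tau_{\le2j-2}\mathbb S\to B/z^{bj}$.*

*Proof.* Fix the integers
$$m=\dim(X/T)+1,\qquad c=(m+1)(p^q-1)-1,\qquad b=c+m+1.$$
Choose a coordinate $x$ and Lubin–Tate parameters $u_0=p,u_1,\dots,u_{q-1}$, and put $u_q=1$, so that
$$[p](x)=\sum_{j=0}^qu_jx^{p^j}U_j(x),\qquad U_j\in1+xE_0[[x]].\tag{5.1}$$
If $u\in E_2$ is the periodicity class, we may take $v_j=u_ju^{p^j-1}$.

For an even ring $S$, let $\operatorname{Rees}(S)=\bigoplus_{k\in\mathbb Z}\tau_{\ge2k}S$. This is an $\mathbb S[\tau]$-algebra with homotopy $S_*[\tau]$. Here $a\in S_{2k}$ is identified with its copy $\hat a$ in the $k$th summand. The ring map $\tau_{\geq 0}S\to\operatorname{Rees}(S)$ sends $a$ to $\tau^k\hat a$.

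*Step 1: a Noetherian even ring.* Let $t_1,\dots,t_n\in\pi_{-2}e^{BT}$ be the Chern classes. Put
$$x_i=ut_i,\qquad y_i=t_i/t_1,\qquad \Delta(t)=\det\big(t_i^{p^j}\big)_{1\le i\le n,\ 0\le j<n}.$$
Since $t_1$ divides $\Delta(t)$, we have $\pi_*e^{BT}[\Delta(t)^{-1}]=\mathcal R[t_1^{\pm1}]$, where
$$\mathcal R=E_0[[x_1,\dots,x_n]][y_2,\dots,y_n,\Delta(y)^{-1}]$$
is formed inside the fraction field of $E_0[[x_1,\dots,x_n]]$. It is Noetherian.

Consider the filtered ring $C_l=(\tau_{\ge2l}E)^{BT}[\Delta(t)^{-1}]$. Put $C=\bigoplus_lC_l$, with Rees parameter $\sigma$. Then
$$\pi_*C=\mathcal R[\lambda^{\pm1},t_1^{\pm1}],\qquad x_1=\sigma\lambda,$$
where $\lambda$ is the class $ut_1\in\pi_0C_1$.

The ring $\operatorname{Rees}(C)=\bigoplus_{k,l}\tau_{\ge2k}C_l$ is an $\mathbb S[\sigma,\tau]$-algebra. Let $C'$ be the $z$-completion of its base change along
$$\mathbb S[\sigma,\tau]\to\mathbb S[z],\qquad\sigma\mapsto z^{m+1},\quad\tau\mapsto z^c.$$
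The two relations imposed are a regular sequence. Hence, with $\beta=\hat t_1^{-1}$,
$$\pi_*C'=\Gamma[\beta^{\pm1}],\qquad\Gamma=\big(\mathcal R[\lambda^{\pm1},z]/(x_1-\lambda z^{m+1})\big)^\wedge_z.$$
The ring $\Gamma$ is Noetherian. The structure map $e\to C'$ sends $u$ to $z^cx_1\beta$, so
$$v_j\mapsto(z^c\beta)^{p^j-1}\bar v_j,\qquad \bar v_j:=u_jx_1^{p^j-1}.\tag{5.2}$$

*Step 2: the action.* Put $P=\operatorname{Rees}(e^{BT})$ and $D=\operatorname{Rees}(e)$. Evaluation is a $BT$-indexed family of $e$-algebra maps $e^{BT}\to e$. It induces a $T$-equivariant map $P\to D$ between rings with trivial actions.

Write $s_1,\dots,s_n$ for the Chern classes in the homotopy fixed points of any $e$-algebra with trivial action. By construction, $P^{hT}\to D^{hT}$ sends $\hat t_i$ to $\tau s_i$. So it kills $\kappa_i=\hat t_i-\tau s_i$. This gives a map of equivariant $P$-modules from the iterated cofiber,
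$$P/(\kappa_1,\dots,\kappa_n)\to D.\tag{5.3}$$
It is an equivalence. Indeed, after forgetting the action, $\kappa_i=\hat t_i$, and these form a regular sequence in $P_*$ with quotient $D_*$.

Pullback along the $p$th power map of $T$ gives a ring map $e^{BT}\to e^{BT}\to C$. It sends $t_i$ to $\xi_it_1$, where $\xi_i=[p](x_i)/x_1\in\mathcal R$. Apply $\operatorname{Rees}$ to obtain $P\to C'$, and regard this as a constant equivariant map. Define
$$A=C'\otimes_PD,$$
the pushout in rings with $T$-action. By (5.3), $A$ is a perfect $C'$-module. So $A$ and $B$ are $z$-complete.

Put $w_i=\beta s_i$. Then $\pi_0(C')^{BT}=\Gamma[[w_1,\dots,w_n]]$, and (5.3) gives an equivalence of modules
$$A^{hT}\simeq(C')^{BT}/(\xi_1-z^cw_1,\dots,\xi_n-z^cw_n).\tag{5.4}$$
The relations $\xi_i=z^cw_i$ hold in $\pi_0A^{hT}$, and hence in $\pi_0B$.

*Step 3: proof of (1).* Choose $a_1=1,a_2,\dots,a_n\in L$ linearly independent over $\mathbb F_p$. Then the Moore determinant $\Delta(a)$ is nonzero. Define $\Gamma\to L[[z]]$ by the quotient $E_0\to L$ and
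$$\lambda\mapsto1,\qquad x_i\mapsto a_iz^{m+1}.$$
By (5.1), $\xi_i$ maps to a unit times $z^{(m+1)(p^q-1)}=z^{c+1}$. We can therefore extend to $\Gamma[[w_1,\dots,w_n]]$ by sending $w_i$ to $\xi_i/z^c\in zL[[z]]$.

The kernel is a prime ideal. It contains $p,u_1,\dots,u_{q-1}$ and all the $\xi_i-z^cw_i$, but not $z$. Localize (5.4) at this prime. All homotopy groups involved are finitely generated, so Nakayama's lemma shows that each successive cofiber is nonzero. Hence
$$A^{hT}[z^{-1}]/(p,u_1,\dots,u_{q-1})\ne0.$$
Inverting $z$ inverts $u$, so $A^{hT}[z^{-1}]$ is an $E$-module with nonzero reduction modulo the maximal ideal. It is therefore not $K(q)$-acyclic, and neither is $A^{hT}$.

*Step 4: proof of (2).* Put $J=(\bar v_0,\dots,\bar v_h)\subset\Gamma$. Equation (5.1) gives
$$\xi_i\equiv\sum_{j=h+1}^qy_i^{p^j}U_j(x_i)\,\bar v_j\pmod J.$$
The determinant of this $n\times n$ system is congruent to the unit $\Delta(y)^{p^{h+1}}$ modulo $(p,z)$. Since $p\in J$ and $z$ lies in the Jacobson radical, the system is invertible over $\Gamma/J$. Also $\bar v_q$ is a unit times $z^{c+1}$. Hence
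$$z^{c+1}\in J+(\xi_1,\dots,\xi_n).$$
So in $\pi_0B/J\pi_0B$ we have $z^{c+1}=z^cw$ for some $w\in(w_1,\dots,w_n)$.

The $w_i$ come from classes in $(C')^0(X/T)$ that vanish on the $0$-skeleton. As $m>\dim(X/T)$, any product of $m$ of them is zero in $\pi_0B$. Thus $z^{c+m}\equiv z^cw^m=0$ modulo $J$. By (5.2), it follows that $z^{cp^h+m}\in I_{h+1}\pi_*B$. Finally, $cp^h+m\le bp^h-1$.

*Step 5: proof of (3).* The maps $\tau_{\ge2k}E\to\tau_{\ge2k}C_k$ form a map of filtered rings. They give a ring map $\operatorname{Rees}(E)\to B$ over the map of monoid algebras that sends the Rees parameter $\rho$ of $E$ to $\sigma\tau=z^b$. We obtain a ring map
$$\operatorname{Rees}(E)/\rho^j\to B/z^{bj}.$$
The weight zero part of the source is a ring with homotopy in degrees $0,\dots,2j-2$. It is therefore an algebra over $\tau_{\le2j-2}\mathbb S$. ∎

### 5.3. The cotangent complex of the integers

**Lemma 5.3.** *For odd $p$, multiplication by $p$ is null on the $\mathbb Z_{(p)}$-module $\mathbb L=\mathbb L_{\mathbb Z_{(p)}}$.*

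*Proof.* Devalapurkar–Raksit [DR] prove that there is an equivalence of rings with circle action
$$\mathrm{THH}(\mathbb Z)^\wedge_p\simeq\tau_{\ge0}(j_p^{tC_p}).$$
Here $j_p$ has trivial action, and the right side has the residual action of $S^1/C_p\cong S^1$. So the action becomes trivial after pullback along the degree $p$ map of the circle.

The orbit of the canonical map $\mathbb Z_{(p)}\to\mathrm{THH}(\mathbb Z)^\wedge_p$ is the universal loop of ring maps from $\mathbb Z_{(p)}$ to a $p$-complete ring. Hence $p$ kills $\pi_1\operatorname{Map}(\mathbb Z_{(p)},S)$ for every $p$-complete ring $S$.

The module $\mathbb L$ is of finite type and rationally trivial, so it is $p$-complete. Take the trivial square-zero extension $S=\mathbb Z_p\oplus\Sigma\mathbb L$. Then this fundamental group is $\pi_0\operatorname{End}(\mathbb L)$. ∎

## 6. Proofs of Theorems A and B

Let $T$ be a maximal torus of $G$, of rank $r$. By (F7), each $(G\otimes R)^{\tau W}$ is an $R$-algebra. So Theorem C gives
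$$\operatorname{ht}_G(R)\le\operatorname{ht}(R)+r.\tag{6.1}$$
The ring map $(G\otimes R)^{hG}\to R$ gives $\operatorname{ht}_G(R)\ge\operatorname{ht}(R)$. We may therefore assume $r\ge1$.

Apply Proposition 5.2 with $X=G$. Any ring map $R\to B$ yields ring maps
$$(G\otimes R)^{hG}\to(G\otimes R)^{hT}\to A^{hT},\tag{6.2}$$
and hence $\operatorname{ht}_G(R)\ge q$. A map $R\to B^\wedge_p$ gives the same bound, since we may $p$-complete $A$.

**Proof of Theorem B(1).** Take $h=0$ in Proposition 5.2, so that $z^{b-1}\in p\,\pi_0B$. By Lemma 5.3, the annihilation hypothesis of Lemma 5.1 holds with $a=b-1$.

For odd $p$ we have $\tau_{\le2}\mathbb S=\mathbb Z_{(p)}$. So Proposition 5.2(3) gives a ring map $\mathbb Z_{(p)}\to B/z^{2b}$. As $2b>2a$, there is a ring map $\mathbb Z_{(p)}\to B$. Now use (6.1) and (6.2). ∎

The same proof applies to the Witt vectors $\mathbb W(L)$. The ring $B$ is an algebra over $e$, and hence over the spherical Witt vectors of $L$. Tensoring these with $\mathbb Z_{(p)}$ and completing gives a ring map $\mathbb W(L)\to B^\wedge_p$. Thus
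$$\operatorname{ht}_G(\mathbb W(L))=r\qquad(p\text{ odd}).\tag{6.3}$$

**Proof of Theorem B(2).** Choose a finite spectrum $F$ of type $h+1$. Choose $f\ge1$ such that $I_{h+1}^f$ annihilates $MU_*(F\otimes F^\vee)$, and put $j=2fp^h$. Choose a $v_{h+1}$-self map $v\colon\Sigma^NF\to F$ with $N$ so large that $Z=\Sigma^NF\otimes F^\vee$ is $2j$-connective.

Let $R_h$ be the ring that freely kills the adjoint map $Z\to\mathbb S$:
$$R_h=\mathbb S\otimes_{\operatorname{Sym}(Z)}\mathbb S,$$
where the two maps are induced by this adjoint and by zero. The ring $R_h$ is connective and does not depend on $G$. Since $Z$ is $K(h)$-acyclic, $\mathbb S\to R_h$ is a $K(h)$-equivalence. Since $v$ is null on $R_h\otimes F$, the ring $R_h$ is $K(h+1)$-acyclic. So it has height $h$.

Take $A$ and $B$ from Proposition 5.2, and put $a=f(bp^h-1)$. Then $z^a$ is null on the $B$-module $B\otimes F$. Since $\mathbb L_{R_h}=R_h\otimes\Sigma Z$, the annihilation hypothesis of Lemma 5.1 holds.

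By connectivity, $Z\to\tau_{\le2j-2}\mathbb S$ is null. This gives ring maps
$$R_h\to\tau_{\le2j-2}\mathbb S\to B/z^{bj}.$$
As $bj>2a$, there is a ring map $R_h\to B$. Now use (6.1) and (6.2). ∎

**Proof of Theorem A.** The upper bound in (1) is (6.1).

The quotient $G/[G,G]$ is a torus $T^d$. The kernel of $T\to T^d$ is a maximal torus of $[G,G]$, so it is connected and $T\to T^d$ splits. This gives a ring map
$$(G\otimes R)^{hG}\to(T^d\otimes R)^{hT^d}.$$
The target has height $h+d$ by Zha's theorem [Z2]. This is our only use of that theorem.

By (F2) and connectivity, there are ring maps $R\to\tau_{\ge0}E_h(L)\to\mathbb W(L)$. So (6.3) gives $\operatorname{ht}_G(R)\ge r$ for odd $p$. This proves (1).

For (2), let $V\subseteq T[p]$ and put $k=\operatorname{ht}\big((G\otimes R)^{\tau V}\big)$. If $k=0$, then $k+\operatorname{rank}V\le r$. If $k\ge1$, then $k+\operatorname{rank}V\le h+d_p$ by Proposition 4.3. Apply Theorem C. ∎

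**The Tate construction.** Let $r\geq1$ and $h=\operatorname{ht}(R)<\infty$. The fiber of the ring map $(G\otimes R)^{hG}\to(G\otimes R)^{tG}$ is a colimit of shifts of $G\otimes R$. So this map is a $K(k)$-equivalence for $k>h$. If $h\ge1$, then (F2) and restriction to a circle give a ring map $(G\otimes R)^{tG}\to E_h(L)^{tS^1}$. Its target has homotopy $E_h(L)_*((t))$ and is not $K(h)$-acyclic. Hence $(G\otimes R)^{hG}$ and $(G\otimes R)^{tG}$ have the same height.
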